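\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1.3in, bottom=1.3in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\setlist{itemsep=0pt,topsep=5pt}

\title{The Largest Real Chromatic Roots in a Minor-Closed Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodall and Thomassen proved in 1997 that the real chromatic roots in a minor-closed class of $d$-degenerate graphs are at most $d$. We show that this bound is sharp up to an absolute constant factor for every minor-closed class. In fact, every graph of minimum degree $d\geq 1$ has an induced subgraph with a real chromatic root greater than $d/16-1$. It follows that the supremum of the real chromatic roots of graphs with no $K_t$ minor has order $t\sqrt{\log t}$, so the linear form of Hadwiger's conjecture does not extend from integer roots to real roots. We also show that these roots are dense in an interval of length $\Omega(t\sqrt{\log t})$, apart from a set of exponentially small measure.
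\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and parallel edges created by a contraction are replaced by a single edge. The \emph{chromatic polynomial} $P_G(q)$ of a graph $G$ is the monic polynomial of degree $|V(G)|$ which counts the proper $q$-colourings of $G$ when $q$ is a non-negative integer. A \emph{chromatic root} of $G$ will always mean a real zero of $P_G$. The \emph{degeneracy} of $G$ is the largest minimum degree of a subgraph of $G$. For a class of graphs $\G$, we let $\rho(\G)$ be the supremum of the chromatic roots of its members, and $d(\G)$ the supremum of their degeneracies. Thus $(\rho(\G),\infty)$ is the upper zero-free interval of $\G$.

Jackson~\cite{Jac93} proved that there are no chromatic roots in $(1,32/27]$, and Thomassen~\cite{Tho97} proved that they are dense in $(32/27,\infty)$. Upper zero-free intervals therefore exist only for restricted classes. The first example is the theorem of Birkhoff and Lewis~\cite{BL} that planar graphs have no chromatic roots in $[5,\infty)$. Woodall and Thomassen found such an interval for every proper minor-closed class. Their bound is also implicit in earlier work of Oxley~\cite{Oxl}; see the survey~\cite{Jac03}.

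\begin{theorem}\emph{\cite{Tho97,Woo97}}\label{thm:WT}
If $\G$ is a minor-closed class, then $\rho(\G)\le d(\G)$.
\end{theorem}

Equality holds for the graphs of tree-width at most $d$, since they include $K_{d+1}$. In general, however, complete graphs do not account for this bound. Kostochka~\cite{Kos} and Thomason~\cite{Thomason} showed that the class $\K_t$ of graphs with no $K_t$ minor satisfies
\begin{equation}\label{eq:KT}
d(\K_t)=\Theta\big(t\sqrt{\log t}\,\big).
\end{equation}
So for a minor-closed class of degeneracy $d$, complete graphs guarantee only a root of order $d/\sqrt{\log d}$, and for $\K_t$ they give $t-2\le\rho(\K_t)=O(t\sqrt{\log t})$. As far as we know, neither order of magnitude has been improved, which leaves the following problem.

\begin{problem}\label{prob:main}
What is the order of $\rho(\K_t)$? More generally, for which minor-closed classes does Theorem~\ref{thm:WT} give the correct order of $\rho(\G)$?
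\end{problem}

For integer roots, the first question is the subject of the linear form of Hadwiger's conjecture. There the lower bound is now known to have the correct order: a recent preprint~\cite{OAI} shows that the graphs in $\K_t$ are $O(t)$-colourable, even from lists. We solve Problem~\ref{prob:main} by showing that, for real roots, it is always the upper bound which has the correct order.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of degeneracy $d\ge1$. Then
\begin{enumerate}[label=(\alph*)]
\item some induced subgraph of $G$ has a chromatic root greater than $\frac{d+1}{16}-1$, and
\item some minor of $G$ has a chromatic root greater than $\frac{d+1}{4e}-\frac12$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:WT} and~\eqref{eq:KT}, part (b) gives the following.

\begin{corollary}\label{cor:main}
Every proper minor-closed class $\G$ with $d(\G)\geq1$ satisfies
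$$\frac{d(\G)+1}{4e}-\frac12<\rho(\G)\le d(\G).$$
In particular, $\rho(\K_t)=\Theta(t\sqrt{\log t})$.
\end{corollary}

The closest precedent for part (a) is a result of Woodall~\cite{Woo77}, who showed that $K_{d,n}$ has chromatic roots near all the integers from $2$ to $d/2$ when $n$ is large. Part (a) says that roots of linear size appear inside every graph of minimum degree $d$, regardless of its girth or chromatic number. It also complements Sokal's theorem~\cite{Sok} that the chromatic roots of graphs of maximum degree $\Delta$ are less than $8\Delta$. Up to a constant factor, that bound is attained by an induced subgraph of every $\Delta$-regular graph.

Our second theorem shows that the large roots are plentiful. Density results are known for graphs of bounded tree-width~\cite{Tho97} and for planar graphs~\cite{PT,Tho97}. We write $\|x\|$ for the distance from $x$ to the nearest integer.

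\begin{theorem}\label{thm:dense}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $\G$ be a proper minor-closed class whose excluded minors are all $3$-connected, and suppose that $d=d(\G)\ge d_0$. If $2<q<cd$ and
\begin{equation}\label{eq:dioph}
\|jq\|\ge e^{-cd}\qquad\text{for } j=1,\dots,199,
\end{equation}
then $q$ lies in the closure of the set of chromatic roots of the graphs in $\G$.
\end{theorem}

The points of $(2,cd)$ which violate~\eqref{eq:dioph} form a set of measure $O(de^{-cd})$. The theorem applies to $\K_t$ for all large $t$. We do not determine the best constants in Theorem~\ref{thm:main}, and we do not know whether the exceptional set in Theorem~\ref{thm:dense} is needed. We return to both points at the end of the paper.

\section{The Chromatic Polynomial}

This section collects the known facts that we use. If $xy$ is an edge of $G$, then
\begin{equation}\label{eq:delcon}
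P_G(q)=P_{G-xy}(q)-P_{G/xy}(q).
\end{equation}
We also need Tutte's convolution formula~\cite{Tut},
\begin{equation}\label{eq:conv}
P_G(q+q')=\sum_{S\subseteq V(G)}P_{G[S]}(q)\,P_{G-S}(q'),
\end{equation}
in which the graph with no vertices has chromatic polynomial $1$. For positive integers $q$ and $q'$, it follows by letting $S$ be the set of vertices which receive one of the first $q$ colours. Hence it holds as an identity of polynomials.

A \emph{two-terminal graph} is a graph $F$ with two distinguished non-adjacent vertices $x$ and $y$. Let $F^+$ be the graph obtained by adding the edge $xy$, and let $F^\circ=F^+/xy$. Define the rational function
$$w_F(q)=\frac{(q-1)P_{F^\circ}(q)}{P_{F^+}(q)}.$$
Suppose that $H$ is the \emph{parallel composition} of two-terminal graphs $F_1,\dots,F_k$, that is, their union with the terminals $x$ and $y$ shared and all other vertices distinct. We count separately the colourings of $H$ in which $x$ and $y$ have different colours, and those in which they have the same colour. This gives
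\begin{equation}\label{eq:parallel}
P_H(q)=q\,\bigg(\prod_{i=1}^k\frac{P_{F_i^+}(q)}{q(q-1)}\bigg)\bigg(q-1+\prod_{i=1}^k w_{F_i}(q)\bigg).
\end{equation}
The cycle of length $\ell$ has chromatic polynomial $(q-1)^\ell+(-1)^\ell(q-1)$. So if $F$ is a path of odd length $\ell\ge3$ whose ends are the terminals, then $w_F$ is the function
\begin{equation}\label{eq:path}
w_\ell(q)=1-\frac{q}{(q-1)^\ell+1}.
\end{equation}
Note that $0<w_\ell(q)<1$ for $q>2$.

The minimum degree enters our proofs through the next lemma. It combines Stanley's theorem~\cite{Sta}, that $|P_G(-1)|$ is the number of acyclic orientations of $G$, with a bound on that number due to Goddard, Kenyon, King and Schulman~\cite{GKKS}. We include a proof of the latter.

\begin{lemma}\emph{\cite{GKKS,Sta}}\label{lem:acyclic}
If $G$ has $n\geq1$ vertices and minimum degree at least the integer $\delta\geq0$, then
$$|P_G(-1)|>\Big(\frac{\delta+1}{e}\Big)^n.$$
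\end{lemma}

\begin{proof}
Fix an ordering of $V(G)$, and let $b(v)$ be the number of neighbours of $v$ which precede it. Any acyclic orientation of the graph induced by the vertices preceding $v$ extends to $v$ in at least $b(v)+1$ ways. Indeed, we may list those $b(v)$ neighbours according to a linear extension of the orientation, and insert $v$ at any position of the list. Thus $G$ has at least $\prod_v(b(v)+1)$ acyclic orientations.

If the ordering is uniformly random, then $b(v)$ is uniform on $\{0,\dots,\deg(v)\}$. The expectation of $\log(b(v)+1)$ is therefore at least
$$\frac{\log\big((\delta+1)!\big)}{\delta+1}>\log\frac{\delta+1}{e}.$$
Summing over $v$ shows that some ordering gives the required bound.
\end{proof}

For Theorem~\ref{thm:dense} we will pass to a small dense minor, using an argument of Mader.

\begin{lemma}\emph{\cite{Mad}}\label{lem:mader}
Let $k$ be a positive integer and let $G$ be a graph with $|E(G)|\ge k|V(G)|>0$. Then $G$ has a non-null minor with at most $2k$ vertices and minimum degree at least $k$.
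\end{lemma}

\begin{proof}
Let $G'$ be a minimal minor of $G$ such that $|E(G')|\ge k|V(G')|>0$. Then $|E(G')|=k|V(G')|$ and $G'$ has no isolated vertex. Every edge of $G'$ lies in at least $k$ triangles, since otherwise contracting it would remove one vertex and at most $k$ edges. Some vertex of $G'$ has degree at most $2k$, and its neighbours induce the required graph.
\end{proof}

\section{Strategy}\label{sec:strategy}

We do not construct the graphs in Theorem~\ref{thm:main}. We argue instead that, if they did not exist, then every term in~\eqref{eq:delcon} or~\eqref{eq:conv} would be non-negative on a half-line. This bounds $P_G$ on that half-line, both from above and from below. A polynomial satisfying such bounds cannot be as large at $-1$ as Lemma~\ref{lem:acyclic} requires.

\begin{definition}
A real number $q\ge0$ is \emph{admissible} for a graph $G$ if $P_H(q)\ge0$ for every minor $H$ of $G$.
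\end{definition}

\begin{lemma}\label{lem:admissible}
Let $G$ be a graph with $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item The set of admissible numbers for $G$ contains the non-negative integers and is closed under addition.
\item If $q$ is admissible for $G$, then $0\le P_G(q)\le q^n$.
\item If $\rho>0$ and no induced subgraph of $G$ has a chromatic root greater than $\rho$, then $0\le P_G(q)\le(q+\rho+1)^n$ for all $q\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The values at non-negative integers count colourings. Closure under addition follows by applying~\eqref{eq:conv} to each minor of $G$.

(ii) By~\eqref{eq:delcon}, deleting an edge from a subgraph of $G$ does not decrease the value at $q$. Deleting all the edges of $G$ leaves a graph with chromatic polynomial $q^n$.

(iii) Chromatic polynomials are monic, so those of the induced subgraphs of $G$ are non-negative on $[\rho,\infty)$. Let $q\ge\rho$ and put $m=\lceil q+\rho\rceil$. Since $m-q\ge\rho$, every term of~\eqref{eq:conv} with $q'=m-q$ is non-negative. Keeping only the term $S=V(G)$ gives $P_G(q)\le P_G(m)$. As $m$ is an integer, we have $P_G(m)\le m^n\le(q+\rho+1)^n$.
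\end{proof}

To extrapolate these bounds, we use the extremal property of the Chebyshev polynomials~\cite{Riv}. If $Q$ is a real polynomial of degree at most $n$ and $|Q|\le1$ on $[-1,1]$, then
\begin{equation}\label{eq:cheb}
|Q(u)|\le\big(|u|+\sqrt{u^2-1}\,\big)^n\qquad\text{for all real $u$ with $|u|\ge1$.}
\end{equation}

\begin{lemma}\label{lem:halfline}
Let $\rho>0$ and $b\ge0$, where $b\neq1$. Let $p$ be a real polynomial of degree at most $n$ such that $|p(q)|\le(q+b)^n$ for all $q\ge\rho$. Then
$$|p(-1)|\le\big(\sqrt{\rho+b}+\sqrt{\rho+1}\,\big)^{2n}.$$
\end{lemma}

\begin{proof}
The function $p(q)/(q+b)^n$ is a polynomial of degree at most $n$ in $1/(q+b)$. We may therefore write it as $Q(u)$, where $\deg Q\le n$ and
$$u=\frac{2(\rho+b)}{q+b}-1.$$
As $q$ runs over $[\rho,\infty)$, the variable $u$ runs over $(-1,1]$. Hence $|Q|\le1$ on $[-1,1]$. The point $q=-1$ corresponds to $u_0=(2\rho+b+1)/(b-1)$, and
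$$u_0^2-1=\frac{4(\rho+b)(\rho+1)}{(b-1)^2}>0.$$
By~\eqref{eq:cheb},
$$|p(-1)|=|b-1|^n\,|Q(u_0)|\le\Big(2\rho+b+1+2\sqrt{(\rho+b)(\rho+1)}\Big)^n,$$
which is the stated bound.
\end{proof}

In the proof of Theorem~\ref{thm:dense} we have only one admissible number to work with, in place of a half-line. Its multiples, shifted by integers, give several arithmetic progressions of admissible numbers. The next lemma extrapolates from such a set.

\begin{lemma}\label{lem:nodes}
For every integer $J\ge2$ there is a constant $C$ with the following property. Let $n\ge J$, $m=\lceil (n+1)/J\rceil$ and $\eta>0$. Let $\theta_0,\dots,\theta_{J-1}\in[0,1)$ satisfy $\|\theta_j-\theta_{j'}\|\ge\eta$ whenever $j\ne j'$, and put
$$X_j=\{m+i+\theta_j: i=0,\dots,m-1\},\qquad X=X_0\cup\dots\cup X_{J-1}.$$
If $p$ is a polynomial of degree at most $n$ and $|p(x)|\le x^n$ for all $x\in X$, then
$$|p(-1)|\le n^{C}\,\eta^{-2J}\Big(\frac{8en}{J}\Big)^n.$$
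\end{lemma}

\begin{proof}
The set $X$ consists of $N=Jm\ge n+1$ distinct points of $[m,2m)$. Also $m\geq2$ and $\eta\le1/2$.

Fix $x\in X$ and an index $j$. On either side of $x$, the nearest point of $X_j\setminus\{x\}$ is at distance at least $\eta$ from $x$, and for $i\ge2$ the $i$th nearest is at distance at least $i-1$. If $x\in X_j$, then the $i$th nearest is at distance exactly $i$. In both cases there are integers $r,s\ge0$ with $r+s=m-2$ such that
$$\prod_{x'\in X_j\setminus\{x\}}|x-x'|\ \ge\ \eta^2\,r!\,s!\ \ge\ \eta^2\,\frac{(m-2)!}{2^{m-2}}.$$
Lagrange interpolation at the points of $X$ now gives
$$|p(-1)|\le\sum_{x\in X}|p(x)|\prod_{x'\in X\setminus\{x\}}\frac{x'+1}{|x-x'|}
\le N\,(2m)^n\,(2m+1)^{N}\bigg(\frac{2^{m}}{\eta^2\,(m-2)!}\bigg)^{J}.$$
We have $(m-2)!\ge m^{-2}(m/e)^m$ and $(2m+1)^N\le e^{J}(2m)^N$. Hence
$$|p(-1)|\le N\,e^{J}m^{2J}\,\eta^{-2J}\,(2m)^n\,(4e)^N.$$
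Finally $N\le n+J$, and so $(2m)^n\le e^J(2n/J)^n$ and $(4e)^N\le(4e)^J(4e)^n$. The lemma follows.
\end{proof}

It remains to convert a negative value into a nearby root. For this we use Thomassen's method~\cite{Tho97} of placing many copies of two graphs in parallel. Ok and Perrett~\cite{OP} formulated that method in terms of a \emph{complementary pair} of two-terminal graphs, which here is a pair with $w<-1$ and $0<w<1$ respectively. The idea of obtaining the first member from a graph with a negative value appears in the work of Perrett and Thomassen~\cite{PT}. We give the whole argument, because we must keep the resulting graph inside the class.

\begin{lemma}\label{lem:rootfind}
Let $\G$ be a minor-closed class whose excluded minors are all $3$-connected. Suppose that $q_0>2$ and that $P_G(q_0)<0$ for some $G\in\G$. Then every open interval containing $q_0$ contains a chromatic root of a graph in $\G$.
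\end{lemma}

\begin{proof}
Choose $G$ with as few edges as possible. Clearly $G$ has an edge $xy$. Let $F=G-xy$, with terminals $x$ and $y$. By minimality $P_F(q_0)\ge0$, so~\eqref{eq:delcon} gives $P_{G/xy}(q_0)\ge-P_G(q_0)>0$. Thus
$$w_F(q_0)\le-(q_0-1)<-1.$$
Let $I\subseteq(2,\infty)$ be any open interval containing $q_0$ which is so short that $P_G<0$ and $w_F<-1$ on $I$.

For $\ell\in\{3,5\}$, define a positive continuous function on $I$ by
$$f_\ell(q)=\frac{\log|w_F(q)|}{-\log w_\ell(q)}.$$
By~\eqref{eq:path}, the ratio $\log w_3/\log w_5$ is real analytic on $(2,\infty)$ and tends to infinity with $q$. It is therefore not constant on $I$. Since it equals $f_5/f_3$ there, we can fix $\ell\in\{3,5\}$ and $q_1,q_2\in I$ with $f_\ell(q_1)<f_\ell(q_2)$.

For a sufficiently large odd integer $r$, the function
$$g(q)=rf_\ell(q)+\frac{\log(q-1)}{\log w_\ell(q)}$$
satisfies $g(q_1)>0$ and $g(q_2)>g(q_1)+1$. So there is a point $q_*\in I$ at which $g$ takes a positive integer value $s$. This means that $|w_F(q_*)|^r\,w_\ell(q_*)^s=q_*-1$. As $r$ is odd,
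$$q_*-1+w_F(q_*)^r\,w_\ell(q_*)^s=0.$$
Let $H$ be the parallel composition of $r$ copies of $F$ and $s$ paths of length $\ell$. By~\eqref{eq:parallel} we have $P_H(q_*)=0$.

The graph $H+xy$ consists of copies of $G$ and of cycles, glued along the common edge $xy$. A $3$-connected minor of such a graph is a minor of one of the pieces, and so it is a minor of $G$. Hence $H$ contains none of the excluded minors of $\G$, and $H\in\G$.
\end{proof}

\section{Large Roots}

We now compare the upper bounds of Section~\ref{sec:strategy} with Lemma~\ref{lem:acyclic}. We begin by showing that a small admissible number for a dense graph must be very close to a rational with small denominator.

\begin{lemma}\label{lem:negative}
There is a constant $n_0$ with the following property. Let $H$ be a graph with $n\ge n_0$ vertices and minimum degree at least $n/2$. If $q\le n/40000$ is admissible for $H$, then $\|jq\|<e^{-n/800}$ for some $j\in\{1,\dots,199\}$.
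\end{lemma}

\begin{proof}
Put $J=200$ and $\eta=\min_{1\le j<J}\|jq\|$. We may assume that $\eta>0$ and $n\geq J$. For $0\le j<J$, let $\theta_j=jq-\lfloor jq\rfloor$. If $j\ne j'$, then $\|\theta_j-\theta_{j'}\|=\|(j-j')q\|\ge\eta$. Define $m$ and $X$ as in Lemma~\ref{lem:nodes}.

For each $j$ we have $jq\le n/J<m$, so every point of $X_j$ is the sum of $jq$ and a non-negative integer. By Lemma~\ref{lem:admissible}(i), all the points of $X$ are admissible for $H$. By Lemma~\ref{lem:admissible}(ii), we have $|P_H(x)|\le x^n$ for $x\in X$. Lemmas~\ref{lem:acyclic} and~\ref{lem:nodes} now give
$$\Big(\frac{n}{2e}\Big)^n<|P_H(-1)|\le n^C\,\eta^{-400}\Big(\frac{8en}{200}\Big)^n,$$
where $C$ is an absolute constant. Thus $\eta^{400}<n^C(16e^2/200)^n$. Since $16e^2/200<0.6<e^{-1/2}$, it follows that $\eta^{400}<e^{-n/2}$ when $n$ is sufficiently large.
\end{proof}

We are ready to prove the two theorems.

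\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $G$ has degeneracy $d$, it has an induced subgraph $H$ of minimum degree $d$. Let $n=|V(H)|$.

(a) Let $\rho$ be the largest chromatic root of an induced subgraph of $H$. As $H$ has an edge, $\rho\ge1$. By Lemma~\ref{lem:admissible}(iii), we may apply Lemma~\ref{lem:halfline} to $P_H$ with $b=\rho+1$. Together with Lemma~\ref{lem:acyclic}, this gives
$$\frac{d+1}{e}<|P_H(-1)|^{1/n}\le\big(\sqrt{2\rho+1}+\sqrt{\rho+1}\,\big)^2<(3+2\sqrt2)(\rho+1).$$
Since $(3+2\sqrt2)e<16$, we obtain $\rho>(d+1)/16-1$.

(b) Now let $\rho\ge1$ be the largest chromatic root of a minor of $H$. Chromatic polynomials are monic, so every $q\ge\rho$ is admissible for $H$. By Lemma~\ref{lem:admissible}(ii), we may apply Lemma~\ref{lem:halfline} with $b=0$. Hence
$$\frac{d+1}{e}<|P_H(-1)|^{1/n}\le\big(\sqrt{\rho}+\sqrt{\rho+1}\,\big)^2<4\rho+2,$$
and $\rho>(d+1)/(4e)-1/2$.
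\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $c=10^{-5}$ and $d_0=2\max\{n_0,1\}$, where $n_0$ is given by Lemma~\ref{lem:negative}. The class $\G$ contains a graph of minimum degree $d$. Applying Lemma~\ref{lem:mader} to it with $k=\lfloor d/2\rfloor$, we obtain a graph $H\in\G$ with $n\le2k$ vertices and minimum degree at least $k\ge n/2$. Moreover $n\ge k+1>d/2\ge n_0$.

Let $q\in(2,cd)$ satisfy~\eqref{eq:dioph}. Then $q<n/40000$, and
$$\|jq\|\ge e^{-cd}>e^{-n/800}\qquad\text{for } j=1,\dots,199.$$
By Lemma~\ref{lem:negative}, the number $q$ is not admissible for $H$. So the chromatic polynomial of some minor of $H$ is negative at $q$. This minor belongs to $\G$, and Lemma~\ref{lem:rootfind} completes the proof.
\end{proof}

We close with the questions that our argument leaves open. Corollary~\ref{cor:main} places the ratio $\rho(\G)/d(\G)$ between $1/(4e)-o(1)$ and $1$ as $d(\G)\to\infty$. The upper value is attained by classes of bounded tree-width, but we have no reason to believe that the lower one is optimal. We also do not know whether $\rho(\K_t)/(t\sqrt{\log t})$ converges. For classes of small degeneracy our bounds give nothing new. In particular, they have no bearing on the conjecture of Birkhoff and Lewis~\cite{BL} that planar graphs have no chromatic roots in $(4,5)$.

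An exceptional set cannot be avoided in Lemma~\ref{lem:negative}, since every non-negative integer is admissible for every graph. The exceptions near rationals with denominators $2,\dots,199$ arise because the multiples of such a number give too few interpolation points. It would be interesting to know whether they can be removed, and whether $\K_t$ has short zero-free intervals around those integers below $\rho(\K_t)$ which exceed the chromatic numbers of all its members.

\begin{thebibliography}{99}

\bibitem{BL} G.~D. Birkhoff and D.~C. Lewis. Chromatic polynomials. \emph{Trans. Amer. Math. Soc.}, 60:355--451, 1946.

\bibitem{GKKS} W.~Goddard, C.~Kenyon, V.~King, and L.~J. Schulman. Optimal randomized algorithms for local sorting and set-maxima. \emph{SIAM J. Comput.}, 22:272--283, 1993.

\bibitem{Jac93} B.~Jackson. A zero-free interval for chromatic polynomials of graphs. \emph{Combin. Probab. Comput.}, 2:325--336, 1993.

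\bibitem{Jac03} B.~Jackson. Zeros of chromatic and flow polynomials of graphs. \emph{J. Geom.}, 76:95--109, 2003.

\bibitem{Kos} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica}, 4:307--316, 1984.

\bibitem{Mad} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{OP} S.~Ok and T.~J. Perrett. Density of zeros of the Tutte polynomial. arXiv:1608.08747, 2016.

\bibitem{OAI} OpenAI. A linear list-coloring bound in terms of the Hadwiger number. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Oxl} J.~G. Oxley. Colouring, packing and the critical problem. \emph{Quart. J. Math. Oxford}, 29:11--22, 1978.

\bibitem{PT} T.~J. Perrett and C.~Thomassen. Density of chromatic roots in minor-closed graph families. \emph{Combin. Probab. Comput.}, 27:988--998, 2018.

\bibitem{Riv} T.~J. Rivlin. \emph{Chebyshev Polynomials}. Wiley, second edition, 1990.

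\bibitem{Sok} A.~D. Sokal. Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions. \emph{Combin. Probab. Comput.}, 10:21--77, 2001.

\bibitem{Sta} R.~P. Stanley. Acyclic orientations of graphs. \emph{Discrete Math.}, 5:171--178, 1973.

\bibitem{Thomason} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\bibitem{Tho97} C.~Thomassen. The zero-free intervals for chromatic polynomials of graphs. \emph{Combin. Probab. Comput.}, 6:497--506, 1997.

\bibitem{Tut} W.~T. Tutte. On dichromatic polynomials. \emph{J. Combin. Theory}, 2:301--320, 1967.

\bibitem{Woo77} D.~R. Woodall. Zeros of chromatic polynomials. In \emph{Combinatorial Surveys: Proceedings of the Sixth British Combinatorial Conference}, pages 199--223. Academic Press, 1977.

\bibitem{Woo97} D.~R. Woodall. The largest real zero of the chromatic polynomial. \emph{Discrete Math.}, 172:141--153, 1997.

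\end{thebibliography}
\end{document}
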